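\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Nonlocal principal eigenvalue in unbounded domains]{Maximum principle without conditions at infinity and the nonlocal principal eigenvalue in unbounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For fully nonlinear elliptic operators of fractional order with sublinear drift, we prove that the generalized principal eigenvalue is the exact threshold for the maximum principle in every open set, with no condition at infinity. As a consequence, the three principal eigenvalues of Berestycki and Rossi coincide, and no other number admits a positive eigenfunction. These statements are false for second order operators. For bounded drifts we obtain a pointwise estimate that is uniform in the domain, and we identify the exponential rate of the parabolic problem. We also show that a principal eigenfunction need not exist, and that it exists and is simple under a gap condition at infinity.
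\end{abstract}
\maketitle

\section{Introduction.}

For an elliptic operator in a bounded domain, the principal eigenvalue answers three questions at once: when there is a positive eigenfunction, when the maximum principle holds, and how fast the solutions of the parabolic problem decay. Berestycki, Nirenberg and Varadhan~\cite{BNV} defined it through positive supersolutions, and their definition makes sense in any open set. In unbounded domains, however, the three questions have different answers.

Take for instance the problem
\[
\phi''+\phi'=-\lambda\phi\quad\text{in }\R .
\]
Exponentials give a positive solution for every $\lambda\le 1/4$, and the definition of~\cite{BNV} yields $\lambda_1=1/4$. Yet constants violate the maximum principle already for $\lambda=0$, and unbounded subsolutions violate it for every $\lambda$. A positive solution of $u_t=u_{xx}+u_x$ with compactly supported datum decays at the exponential rate $1/4$ at each point, while its maximum only decays like $t^{-1/2}$.

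The general second order theory, due to Berestycki, Hamel and Rossi~\cite{BHR} and Berestycki and Rossi~\cite{BR}, therefore uses three numbers $\lambda_1''\le\lambda_1'\le\lambda_1$. The maximum principle for bounded subsolutions holds if $\lambda_1''>0$ and only if $\lambda_1'\ge0$, and in a smooth unbounded domain every $\lambda\le\lambda_1$ has a positive eigenfunction. It was conjectured in~\cite{BR} that $\lambda_1'=\lambda_1''$. Maillard and Tough~\cite{MT} proved this for self-adjoint operators (see also~\cite{No}) and disproved it in general.

D\'avila, Quaas and Topp~\cite{DQT} began the study of the principal eigenvalue of fully nonlinear fractional operators in unbounded domains; for bounded domains see~\cite{QSX}. They showed that it is unique and simple for the particular equation satisfied by the self-similar profiles of the Pucci operators. The purpose of this paper is to determine what this eigenvalue governs in a general open set. It turns out that the splitting described above does not occur for fractional operators.

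\medskip

Let $N\ge1$, $s\in(0,1)$ and $p=N+2s$. Given $0<\gamma\le\Gamma$, let $\mathcal K_0$ be the class of even measurable kernels with $\gamma|z|^{-p}\le K(z)\le\Gamma|z|^{-p}$, and put
\[
L_Ku(x)=\mathrm{P.V.}\int_{\R^N}[u(y)-u(x)]K(y-x)\,dy .
\]
For arbitrary sets of indices and $K_{ij}\in\mathcal K_0$ we write $L_{ij}=L_{K_{ij}}$ and consider the Isaacs operator
\begin{equation}\label{F}
F[u]=\inf_{i\in I}\sup_{j\in J}\big\{L_{ij}u+b_{ij}(x)\cdot Du+c_{ij}(x)u\big\}.
\end{equation}
The following assumptions are in force throughout the paper.
\begin{itemize}
\item[(H1)] On each ball, the $b_{ij}$ are uniformly bounded and uniformly Lipschitz, and the $c_{ij}$ are uniformly bounded and equicontinuous. Moreover $c_{ij}\le M$ in $\R^N$ for some $M\ge1$.
\item[(H2)] $\beta(x):=\sup_{i,j}|b_{ij}(x)|=o(|x|)$ as $|x|\to\infty$.
\end{itemize}
We say that \emph{the drift is bounded} if $\beta\le M$. A constant is \emph{structural} if it depends only on $N,s,\gamma,\Gamma$ and $M$.

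Inequalities are understood in the viscosity sense. Subsolutions are upper semicontinuous in $\R^N$ and supersolutions are lower semicontinuous. Both belong to $L^1(w_s)$, where $w_s(y)=(1+|y|)^{-p}$, as is needed for $F$ to make sense. For a nonempty open set $\Omega$ we study the problem
\begin{equation}\label{EP}
F[\phi]=-\lambda\phi,\quad \phi>0\quad\text{in }\Omega;\qquad \phi=0\quad\text{in }\Omega^c .
\end{equation}
We call $\phi$ \emph{admissible for} $\lambda$ if $\phi\ge0$ in $\R^N$, and $\phi>0$ and $F[\phi]+\lambda\phi\le0$ in $\Omega$. The three eigenvalues are
\begin{align*}
\lambda_1(\Omega)&=\sup\{\lambda\ |\ \text{some $\phi$ is admissible for }\lambda\},\\
\lambda_1''(\Omega)&=\sup\{\lambda\ |\ \text{some $\phi$ with }\textstyle\inf_{\R^N}\phi>0\text{ is admissible for }\lambda\},\\
\lambda_1'(\Omega)&=\inf\{\lambda\ |\ \exists\, u\in L^\infty,\ u=0\text{ in }\Omega^c,\ u>0\text{ and }F[u]+\lambda u\ge0\text{ in }\Omega\}.
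\end{align*}
The first one is denoted by $\lambda_1^+$ in~\cite{DQT}. We can now state the main result.

\begin{teo}\label{teoMP}
For every nonempty open set $\Omega\subseteq\R^N$, the number $\lambda_1(\Omega)$ is finite and
\[
\lambda_1(\Omega)=\lambda_1'(\Omega)=\lambda_1''(\Omega).
\]
Moreover, the following holds.
\begin{itemize}
\item[(i)] If $\lambda<\lambda_1(\Omega)$, $F[u]+\lambda u\ge0$ in $\Omega$ and $u\le0$ in $\Omega^c$, then $u\le0$ in $\R^N$.
\item[(ii)] If $\lambda>\lambda_1(\Omega)$, there is $u\ge0$, $u\not\equiv0$, with compact support in $\Omega$, such that $F[u]+\lambda u\ge0$ in $\R^N$.
\item[(iii)] If~\eqref{EP} has a solution, then $\lambda=\lambda_1(\Omega)$.
\end{itemize}
\end{teo}

In (i) the subsolution may be unbounded, and nothing is assumed about $\Omega$. The corresponding statements for negative functions follow by considering $-F[-u]$, which can again be written in the form~\eqref{F}.

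The growth condition (H2) is sharp, and the theorem breaks down precisely at the self-similar problem of~\cite{DQT}. Indeed, for any $\delta>0$ the operator $-(-\Delta)^s+\delta x\cdot D$ has two bounded positive eigenfunctions in $\R^N$: the constant $1$, with $\lambda=0$, and a dilation of the fractional heat kernel, with $\lambda=N\delta$.

The closest earlier result is due to Berestycki, Graham, Wei and Wu~\cite[Section~4]{BGWW}. Working with bounded solutions, they prove a maximum principle in unbounded domains for the self-adjoint operator $(-\Delta)^s+V$, in terms of the variational eigenvalue. Flores Sep\'ulveda and Nornberg~\cite{FN} treat fully nonlinear operators under a sign condition on the eigenvalues, and show that solutions with fast enough polynomial decay vanish. For second order operators with a nonlocal term, the three eigenvalues are compared in~\cite{ABR} under extra hypotheses, such as a negative potential at infinity. For bounded kernels with drift on the line we refer to~\cite{CH,TZ}; in particular, \cite{TZ} obtains inequalities between analogous quantities when the kernel has heavy tails. To our knowledge, Theorem~\ref{teoMP} is new even for $-(-\Delta)^s+b\cdot D+c$ in $\R^N$ with smooth bounded coefficients.

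The proof rests on an explicit formula that turns any admissible $\phi$ into a supersolution bounded away from zero, namely
\[
\Psi=\Big(\frac{\phi}{T\phi}\Big)^{1-\eta}+\theta .
\]
Here $T\phi$ is the integral of $\phi$ against the kernel $|x-y|^{-p}$ regularized at a large scale $R$. Since the kernel decays polynomially, $T\phi$ varies slowly and the division produces only small errors. Geometric means of supersolutions are a classical tool, see~\cite{Pi}. Here the exponent $1-\eta$ has two further effects. It makes the tail of $\Psi$ as small as $R^{-2s\eta}$, and the defect in Young's inequality compensates for the constant $\theta$, even where $\phi$ is very small. No Harnack inequality or H\"older estimate is used, which is why a drift is allowed also for $s\le1/2$.

\medskip

For bounded drifts the maximum principle takes a quantitative form.

\begin{teo}\label{teoG}
Assume that the drift is bounded and that $\lambda_1(\Omega)>\eps>0$. Let $f\ge0$ be upper semicontinuous in $\R^N$, and let
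\begin{equation}\label{sub}
F[u]\ge-f\quad\text{in }\Omega;\qquad u\le f\quad\text{in }\Omega^c.
\end{equation}
Then
\begin{equation}\label{green}
u(x)\le C\int_{\R^N}\frac{\sup_{B_1(y)}f}{(1+|x-y|)^{N+2s}}\,dy\quad\text{for all }x\in\R^N,
\end{equation}
where $C$ depends only on $N,s,\gamma,\Gamma,M$ and $\eps$.
\end{teo}

In particular $\sup u\le C\sup f$. Conversely, if this last estimate holds for some $C$, then applying it to the subsolutions in Theorem~\ref{teoMP}(ii) gives $\lambda_1(\Omega)\ge1/C$. Thus \emph{the $L^\infty$ estimate holds in an open set if and only if its principal eigenvalue is positive}. The exponent $N+2s$ is that of the Green function of $(-\Delta)^s+1$, so it cannot be improved. For linear operators,~\eqref{green} is reminiscent of Jaffard's theorem~\cite{J} on inverses of matrices with polynomial decay. There invertibility is a hypothesis, whereas here we only assume that a positive supersolution exists.

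\medskip

By Theorem~\ref{teoMP}(iii), the only remaining question about~\eqref{EP} concerns $\lambda=\lambda_1(\Omega)$. We agree that $\lambda_1(\emptyset)=+\infty$.

\begin{teo}\label{teoE}
\textup{(a)} Let $N\ge2$, $b_{ij}=0$, $c_{ij}=0$ and $\Omega=\{x_N>|x'|^2\}$. Then~\eqref{EP} has no solution for any $\lambda\in\R$.

\textup{(b)} Assume that the drift is bounded and that
\begin{equation}\label{gap}
\lambda_1(\Omega)<\lambda_1(\Omega\setminus\overline B_\ell)\quad\text{for some }\ell>0 .
\end{equation}
If $\Omega\neq\R^N$, assume also that either $s\ge1/2$ or all $b_{ij}$ vanish, and that $\limsup_{\rho\to0}\rho^{-N}|B_\rho(x)\setminus\overline\Omega|>0$ for every $x\in\partial\Omega$. Then~\eqref{EP} has a solution $\phi_1\in C(\R^N)$ with $\lambda=\lambda_1(\Omega)$, and
\[
\phi_1(x)\le C(1+|x|)^{-(N+2s)} .
\]
Every function admissible for $\lambda_1(\Omega)$ is a multiple of $\phi_1$.
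\end{teo}

Part (a) shows that the existence statement~\cite[Theorem~1.1]{DQT} needs an additional hypothesis. When $\Omega$ is exhausted by bounded domains, part of the $L^1(w_s)$ mass of the normalized eigenfunctions may escape to infinity, and their limit is then only a supersolution. The example does not concern the self-similar problem of that paper. For the fractional Laplacian, (a) can also be deduced from~\cite{BB,BKK}. Condition~\eqref{gap} is modeled on Persson's formula~\cite{Pe} for the bottom of the essential spectrum. The proof of Theorem~\ref{teoE} also shows that at $\lambda=\lambda_1(\Omega)$ the maximum principle may either hold, as in (a), or fail, as in (b).

We close with two consequences. The first says that a drift cannot separate the pointwise and the uniform exponential rates, as it did in the opening example. The second is a version of Lieb's localization inequality~\cite{L}, proved for the fractional Laplacian in~\cite{BGWW}, for operators without variational structure.

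\begin{cor}\label{corP}
Assume that the drift is bounded.

\textup{(i)} Let $u\ge0$ be continuous in $\R^N\times[0,\infty)$ and bounded on bounded time intervals. Suppose that $u_t=F[u]$ in $\Omega\times\R_+$, $u=0$ in $\Omega^c\times\R_+$ and $u(\cdot,0)\not\equiv0$. Then, for every $x\in\Omega$,
\[
\lim_{t\to\infty}\frac{\log u(x,t)}{t}=\lim_{t\to\infty}\frac{\log\|u(\cdot,t)\|_\infty}{t}=-\lambda_1(\Omega).
\]

\textup{(ii)} For each $\eps>0$ there is $\ell$, depending only on $\eps$, structural constants and an upper bound for $\lambda_1(\Omega)$, such that $\inf_{z}\lambda_1(\Omega\cap B_\ell(z))\le\lambda_1(\Omega)+\eps$.
\end{cor}

Section~\ref{SecPre} contains the viscosity framework and two local estimates. The barriers are constructed in Section~\ref{SecBar}. Theorems~\ref{teoMP} and~\ref{teoG} and Corollary~\ref{corP} are proved in Section~\ref{SecMP}, and Theorem~\ref{teoE} in Section~\ref{SecE}.

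\section{Preliminaries and viscosity solutions}\label{SecPre}

We write $L_K[A]u(x)$ for the integral $L_Ku(x)$ restricted to $y\in A$. We also put $\M^-u=\inf_{K\in\mathcal K_0}L_Ku$ and
\[
G[u]=\sup_{i,j}\big\{L_{ij}u+b_{ij}\cdot Du+c_{ij}u\big\},
\]
so that $F[u+v]\le F[u]+G[v]$. The operator $F+\lambda$ satisfies the same assumptions as $F$, with $M+\lambda^+$ in place of $M$. We shall use the inequality $|x-y|^{-p}\ge w_s(x)w_s(y)$.

A $C^2$ function $\chi$ \emph{touches $u$ from above at} $x$ if $u-\chi$ has a local maximum at $x$. If $u\in L^1(w_s)$, then at such a point
\[
L_Ku(x)=\frac12\int_{\R^N}[u(x+z)+u(x-z)-2u(x)]K(z)\,dz\in[-\infty,\infty)
\]
is well defined, and it is finite for all $K\in\mathcal K_0$ or for none. We define $F[u](x)$ and $G[u](x)$ using $D\chi(x)$ in place of $Du(x)$. An upper semicontinuous $u:\R^N\to\R$ in $L^1(w_s)$ satisfies $F[u]\ge-f$ in $\Omega$ in the viscosity sense if this inequality holds whenever $u$ is touched from above at a point of $\Omega$. This is equivalent to the usual definition, in which $\chi$ replaces $u$ in a small ball around $x$; see~\cite[Lemma~3.3]{CS}, whose proof is not affected by lower order terms. Supersolutions are defined symmetrically.

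We use the standard stability under half-relaxed limits, see~\cite{BI}, in the following form. Let $\mu_n\to\mu$ and $a_n\to a$ in $\R$.
\begin{itemize}
\item If $u_n$ are uniformly bounded and $F[u_n]+\mu_nu_n\ge a_n$, then $u=\limsup^*u_n$ satisfies $F[u]+\mu u\ge a$. Likewise, the upper envelope of a uniformly bounded family of subsolutions is a subsolution.
\item If $\phi_n\ge0$ are locally uniformly bounded, bounded in $L^1(w_s)$, and $F[\phi_n]+\mu_n\phi_n\le0$, then $\phi=\liminf_*\phi_n$ satisfies $F[\phi]+\mu\phi\le0$.
\end{itemize}
No tightness is needed in the second statement. Indeed $\phi\in L^1(w_s)$ by Fatou's lemma, and if $x_n\to x$ then $\int_{|z|>\rho}(\phi(x+z)-\phi_n(x_n+z))^+|z|^{-p}dz\to0$ by dominated convergence.

The next lemma is also standard, compare~\cite{BI,CS}. We recall its short proof.

\begin{lema}\label{lemadif}
Let $f$ be upper semicontinuous and $g$ lower semicontinuous. If $F[u]\ge-f$ and $F[v]\le-g$ in $\Omega$, then $G[u-v]\ge g-f$ in $\Omega$.
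\end{lema}

\begin{proof}
Let $u-v-\chi$ have a strict maximum over $\overline B_{2\rho}(x_0)\subset\Omega$ at $x_0$, and let $(x_n,y_n)$ maximize $u(x)-v(y)-\chi(x)-n|x-y|^2$ over $\overline B_{2\rho}(x_0)^2$. Then $x_n,y_n\to x_0$, $n|x_n-y_n|^2\to0$, $u(x_n)\to u(x_0)$ and $v(y_n)\to v(x_0)$. Put $q_n=2n(x_n-y_n)$. The function $u$ is touched from above at $x_n$ with gradient $D\chi(x_n)+q_n$, and $v$ is touched from below at $y_n$ with gradient $q_n$. For large $n$ and $|z|<\rho$,
\[
[u(x_n+z)-u(x_n)]-[v(y_n+z)-v(y_n)]\le\chi(x_n+z)-\chi(x_n).
\]
By (H1), $(b_{ij}(x_n)-b_{ij}(y_n))\cdot q_n\to0$ uniformly in $i,j$. Since translations are continuous in $L^1(w_s)$, we may pass to the limit in $g(y_n)-f(x_n)\le F[u](x_n)-F[v](y_n)$. With $B=B_\rho(x_0)$ we obtain, at $x_0$,
\[
g-f\le\sup_{i,j}\big\{L_{ij}[B]\chi+L_{ij}[B^c](u-v)+b_{ij}\cdot D\chi+c_{ij}(u-v)\big\}. \qedhere
\]
\end{proof}

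\begin{lema}\label{lemaloc}
If $f\ge0$ and $u$ satisfies~\eqref{sub}, then for all $x\in\R^N$
\[
u(x)\le C\sup_{B_1(x)}f+C\Big(1+\sup_{B_1(x)}\beta\Big)^{\frac N{2s}}\int_{\R^N}u^+(y)w_s(x-y)\,dy,
\]
where $C$ is structural.
\end{lema}

\begin{proof}
We may take $x=0$ and $u(0)>0$. Let $A=1+\sup_{B_1}\beta$ and $\zeta(y)=1-|y|^2$. The function $u\zeta^{N/s}$ attains its maximum over $\overline B_1$ at some $x_0\in B_1$. With $d=\zeta(x_0)$ we have $u(0)\le d^{N/s}u(x_0)$, so we are done if $x_0\notin\Omega$.

If $x_0\in\Omega$, then $u\le\chi:=u(x_0)(d/\zeta)^{N/s}$ in $B_{d/4}(x_0)$, with equality at $x_0$. In this ball $|D\chi|+|D^2\chi|\le Cd^{-2}u(x_0)$. Splitting the integrals at a radius $\rho\le d/4$, we get
\[
-f(x_0)\le\big(CAd^{-2}-c\rho^{-2s}\big)u(x_0)+C\rho^{-p}\|u^+\|_{L^1(w_s)} .
\]
Take $\rho=c_1(d^2/A)^{1/(2s)}$ with $c_1$ small and structural. Then
\[
u(x_0)\le Cf(x_0)+CA^{N/(2s)}d^{-N/s}\|u^+\|_{L^1(w_s)},
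\]
and it remains to multiply by $d^{N/s}$.
\end{proof}

The following is a variant of~\cite[Lemma~4.1]{DQT}.

\begin{lema}\label{lemalow}
Let $\overline B_{2\rho}(x)\subset\Omega$ and let $\phi$ be admissible for $\lambda$. Then
\[
\lambda\le C\quad\text{and}\quad\|\phi\|_{L^1(w_s)}\le C(1+|\lambda|)\inf_{B_\rho(x)}\phi,
\]
where $C$ depends only on $F$ and the ball. If all $b_{ij}$ and $c_{ij}$ vanish, then $\lambda\le C\rho^{-2s}$ with $C$ structural.
\end{lema}

\begin{proof}
Let $\zeta(y)=(1-|y-x|^2/(4\rho^2))_+^3$. The function $\M^-\zeta$ is continuous, and it is positive on $\partial B_{2\rho}(x)$, where $\zeta$ and $D\zeta$ vanish. Hence $F[\zeta]\ge-C_1\zeta$ in $B_{2\rho}(x)$. Without lower order terms, scaling gives $C_1=C\rho^{-2s}$. Let $t>0$ be the largest number such that $t\zeta\le\phi$. There is a contact point $x_0\in B_{2\rho}(x)$, and
\[
-\lambda t\zeta(x_0)\ge F[\phi](x_0)\ge-C_1t\zeta(x_0)+\gamma w_s(x_0)\|\phi-t\zeta\|_{L^1(w_s)} .
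\]
Thus $\lambda\le C_1$ and $\|\phi\|_{L^1(w_s)}\le C(1+|\lambda|)t$. Finally, $t\le C\inf_{B_\rho(x)}\phi$.
\end{proof}

Since $\phi=1$ is admissible for $-M$, it follows that $\lambda_1(\Omega)$ is finite.

\section{Barriers}\label{SecBar}

\subsection{Slowly varying weights.}
For $R\ge2$ we consider the two length scales
\[
r(x)=R\qquad\text{and}\qquad r(x)=(R^2+|x|^2)^{1/2}.
\]
Unless otherwise stated, we use the first when the drift is bounded and the second when it is not. In both cases $\beta_R:=\sup\beta/r\to0$ as $R\to\infty$, and in the first one $\beta_R\le M/R$. For $0\le g\in L^1(w_s)$ define
\[
k(x,y)=\big(r(x)^2+|x-y|^2\big)^{-p/2},\qquad Tg(x)=\int_{\R^N}g(y)k(x,y)\,dy .
\]
Since $r$ is $1$-Lipschitz, $k(x,y)$ and $k(y,x)$ are comparable, uniformly in $R$. For $S\ge R$ put
\[
P_S(x)=(1+|x|^2/S^2)^{m/2},\qquad m=p+\frac N{2s}+1 .
\]
We note that, with $C=C(N,s)$,
\begin{equation}\label{PS}
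\begin{aligned}
|y-x|\le S+2|x|\quad&\Longrightarrow\quad P_S(y)\le CP_S(x),\\
|y-x|> S+2|x|\quad&\Longrightarrow\quad |y|>S\ \text{ and }\ |y-x|\ge|y|/2 .
\end{aligned}
\end{equation}

A positive function $V\in C^2(\R^N)$ is called \emph{slow} if
\[
r|DV|+r^2|D^2V|\le C_0V\quad\text{in }\R^N .
\]
Here $C_0=C_0(N,s)$ is fixed so large that $k(\cdot,y)$, $r^p$, $P_S$ and $r^sP_S$ are slow. Sums of slow functions are slow, and so is $Tg$ unless $g=0$ a.e. In the ball $B_{r(x)/2}(x)$, both $r$ and any slow function are comparable to their values at $x$.

\subsection{Supersolutions.}\label{secsup}
In this subsection $\eps\in(0,1]$ and $\phi$ is admissible for $\eps$. We set
\[
\eta=\frac{\eps}{8M},\qquad\sigma=\frac14\min\Big\{\frac\eps4,\frac{\gamma\eta}2\Big\},\qquad\theta=\frac{\sigma}{2M},
\]
and
\begin{equation}\label{Psi}
\Psi=\Big(\frac\phi{T\phi}\Big)^{1-\eta}+\theta .
\end{equation}
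This function is lower semicontinuous. In the next two lemmas $C$ depends only on structural constants and $\eps$. In particular it does not depend on $R$, $\phi$ or $\Omega$.

\begin{lema}\label{lematail}
We have $T\Psi\le CR^{-2s\eta}$ in $\R^N$. If $r\equiv R$, then also
\[
T(\Psi\,Tg)\le CR^{-2s\eta}\,Tg\quad\text{for all }0\le g\in L^1(w_s).
\]
\end{lema}

\begin{proof}
Write $B^y=B_{r(y)/2}(y)$. In $B^y$ we have $T\phi\ge c\,r(y)^{-p}\int_{B^y}\phi$. Therefore $\int_{B^y}\phi/T\phi\le Cr(y)^{N+2s}$, and Jensen's inequality gives
\[
\frac1{|B^y|}\int_{B^y}\Psi\le Cr(y)^{2s(1-\eta)} .
\]
If $|y-y'|<r(y')/4$, then $y'\in B^y$. Hence $\int\mathbf 1_{B^y}(y')|B^y|^{-1}dy\ge c$ for all $y'$. If $V$ is slow, then $Vk(x,\cdot)$ is comparable in $B^y$ to its value at $y$. By Fubini's theorem,
\[
T(\Psi V)(x)\le C\int\frac1{|B^y|}\int_{B^y}\Psi Vk(x,\cdot)\ dy\le C\int r(y)^{2s(1-\eta)}V(y)k(x,y)\,dy .
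\]
For $V=1$, the last integral is at most
\[
C\int(r(x)+|z|)^{-N-2s\eta}dz\le CR^{-2s\eta}.
\]
Now let $r\equiv R$. One of $|x-y|$ and $|y-y'|$ is at least $|x-y'|/2$, so
\[
k(x,y)k(y,y')\le Ck(x,y')\big(k(x,y)+k(y,y')\big).
\]
Integration gives $T(Tg)\le CR^{-2s}Tg$, and we conclude by taking $V=Tg$.
\end{proof}

The next lemma is the key step. It says that a function touching $\Psi W$ from below differs from a multiple of $\phi$ by a function on which the maximal operator $G$ is controlled. This is what allows us to treat operators that are neither convex nor concave.

\begin{lema}\label{lemakey}
There is $R_0$ such that the following holds for $R\ge R_0$. Let $W$ be slow and let $v\in L^1(w_s)$ satisfy $v\le\Psi W$ in $\R^N$, with equality at $x_0\in\Omega$. Then there are $\kappa>0$ and a $C^2$ function touching $v-\kappa\phi$ from above at $x_0$, for which
\begin{equation}\label{key}
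G[v-\kappa\phi](x_0)\le\eps\kappa\phi(x_0)-3\sigma W(x_0)+C\,Tv^+(x_0).
\end{equation}
The number $R_0$ depends only on structural constants, on $\eps$ and, if the drift is not bounded, on $\beta$.
\end{lema}

\begin{proof}
Write $r_0=r(x_0)$, $W_0=W(x_0)$, $k_0=k(x_0,\cdot)$ and $B=B_{r_0/2}(x_0)$. Let $h=W^{1/\eta}(T\phi)^{1-1/\eta}$, and put
\[
X=\frac{\phi}{\phi(x_0)},\qquad Y=\frac h{h(x_0)},\qquad \xi=\frac{\phi(x_0)}{T\phi(x_0)},\qquad a=\xi^{1-\eta}W_0 .
\]
Then $\Psi W=aX^{1-\eta}Y^\eta+\theta W$ and $\int Xk_0=1/\xi$. Since $W$ and $T\phi$ are slow,
\begin{equation}\label{Y}
Y+r_0|DY|+r_0^2|D^2Y|\le C\quad\text{in }B .
\end{equation}
We choose $\kappa=(1-\eta)a/\phi(x_0)$ and define
\[
\omega=v-\kappa\phi,\qquad\chi=\eta aY+\theta W,\qquad Z=(1-\eta)X+\eta Y-X^{1-\eta}Y^\eta .
\]
With this notation,
\begin{equation}\label{touch}
\omega\le\chi-aZ\quad\text{in }\R^N,\qquad\omega(x_0)=\chi(x_0)=\eta a+\theta W_0>0 .
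\end{equation}
The inequality $X^{1-\eta}Y^\eta\le(1-2\eta)X+2\eta\sqrt{XY}$ gives the refined Young inequality of~\cite{KM}, from which
\begin{equation}\label{young}
Z\ge\eta\big(\sqrt X-\sqrt Y\big)^2\ge\eta\,(X/2-Y)^+ .
\end{equation}
In particular $\chi$ touches $\omega$ from above at $x_0$.

Let $K\in\mathcal K_0$, and note that $K(\cdot-x_0)\ge\gamma k_0$. By~\eqref{Y}--\eqref{young} and $\int_BYk_0\le Cr_0^{-2s}$,
\begin{align*}
L_K[B]\omega(x_0)&\le L_K[B]\chi(x_0)-\gamma a\int_BZk_0\\
&\le Cr_0^{-2s}(a+\theta W_0)-\frac{\gamma\eta}2\,a\int_BXk_0 .
\end{align*}
In $B^c$ we also have $K(\cdot-x_0)\le Ck_0$. Since $\omega-\omega(x_0)\le v^+-(1-\eta)aX$,
\[
L_K[B^c]\omega(x_0)\le C\,Tv^+(x_0)-\gamma(1-\eta)a\int_{B^c}Xk_0 .
\]
The lower order terms at $x_0$ satisfy
\[
|b_{ij}\cdot D\chi|\le C\beta_R(a+\theta W_0),\qquad c_{ij}\omega\le M(\eta a+\theta W_0).
\]
Adding these estimates, and writing $e_R=C(R^{-2s}+\beta_R)$, we find
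\[
G[\omega](x_0)\le(e_R+M\eta)a+(e_R+M)\theta W_0-\frac{\gamma\eta}2\,\frac a\xi+C\,Tv^+(x_0).
\]
Choose $R_0$ so that $e_R\le\eps/8$ for $R\ge R_0$. Then $e_R+M\eta\le\eps/4$ and $(e_R+M)\theta\le\sigma$. As $\eps\kappa\phi(x_0)\ge\eps a/2$, we obtain
\[
G[\omega](x_0)\le\eps\kappa\phi(x_0)-\Big(\frac\eps4\,\xi^{1-\eta}+\frac{\gamma\eta}2\,\xi^{-\eta}\Big)W_0+\sigma W_0+C\,Tv^+(x_0).
\]
The first term in the parentheses is at least $4\sigma$ if $\xi\ge1$, and the second one is at least $4\sigma$ if $\xi\le1$. This proves~\eqref{key}.
\end{proof}

To get pointwise upper bounds we truncate.

\begin{lema}\label{lematrunc}
Let $r$ be either of the two length scales, with $\beta_R<\infty$. There is $A\ge1$, depending only on structural constants and an upper bound for $\beta_R$, with the following property. If $\psi\ge0$ and $T\psi\le1$ in $\R^N$, and $F[\psi]\le0$ in $\Omega$, then $\tilde\psi=\min\{\psi,Ar^p\}$ satisfies $F[\tilde\psi]\le0$ in $\Omega$.
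\end{lema}

\begin{proof}
Let $\tilde\psi$ be touched from below at $x_0\in\Omega$. If $\tilde\psi(x_0)=\psi(x_0)$, the same test function touches $\psi$, and $F[\tilde\psi](x_0)\le F[\psi](x_0)\le0$. Otherwise $\tilde\psi=Ar^p$ near $x_0$, by lower semicontinuity. For $\rho\le1$ we use $\tilde\psi\le Ar^p$ in $B_\rho(x_0)$ and $\tilde\psi\le\psi$ outside, where $|y-x_0|^{-p}\le C(r(x_0)/\rho)^pk(x_0,y)$. This gives
\[
F[\tilde\psi](x_0)\le\Big(\big(C(1+\beta_R)-c\rho^{-2s}\big)A+C\rho^{-p}\Big)r(x_0)^p .
\]
The right side is negative if we first take $\rho$ small and then $A$ large.
\end{proof}

\begin{prop}\label{propsup}
If $\lambda_1(\Omega)>\eps$, there is a function $\psi$ such that
\[
F[\psi]\le0\quad\text{in }\Omega;\qquad\theta\le\psi\le Ar^p\quad\text{and}\quad T\psi\le1\quad\text{in }\R^N .
\]
The numbers $\theta$, $R$ and $A$ do not depend on $\Omega$. If the drift is bounded, then $\psi$ is bounded.
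\end{prop}

\begin{proof}
Let $\phi$ be admissible for $\eps$, and let $\varphi$ touch $\Psi$ from below at $x_0\in\Omega$. We apply Lemma~\ref{lemakey} with $W=1$ and $v=\Psi$, which belongs to $L^1(w_s)$ by Lemma~\ref{lematail}. Let $\chi$ be the function that touches $\Psi-\kappa\phi$ from above. Then $\varphi-\chi$ touches $\kappa\phi$ from below at $x_0$. Hence the integrals $L_{ij}\phi(x_0)$ are finite and $F[\kappa\phi](x_0)\le-\eps\kappa\phi(x_0)$. Therefore
\[
F[\Psi](x_0)\le F[\kappa\phi](x_0)+G[\Psi-\kappa\phi](x_0)\le-3\sigma+CR^{-2s\eta}.
\]
For large $R$ we get $F[\Psi]\le0$ in $\Omega$ and $T\Psi\le1$. By Lemma~\ref{lematrunc} we can take $\psi=\min\{\Psi,Ar^p\}$.
\end{proof}

\subsection{Subsolutions.}
Above the eigenvalue of a bounded set we construct subsolutions by Perron's method, in the spirit of~\cite{BCPR}.

\begin{lema}\label{lemaperron}
Let $D$ be a bounded open set and $\lambda>\lambda_1(D)$. There is $u\ge0$ with $\max u=1$ and $u=0$ outside $\overline D$, such that $F[u]+\lambda u\ge0$ in $\R^N$.
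\end{lema}

\begin{proof}
Let $\mathcal S$ be the set of upper semicontinuous $v\ge0$ that vanish outside $\overline D$ and satisfy $F[v]+\lambda v\ge-1$ in $\R^N$. It contains $0$. If there are $v_n\in\mathcal S$ with $\max v_n\to\infty$, then $u=\limsup^*(v_n/\max v_n)$ has the required properties.

Suppose instead that $\mathcal S$ is uniformly bounded. Then $V=(\sup\mathcal S)^*$ is the largest element of $\mathcal S$. We claim that its lower semicontinuous envelope $\phi=V_*$ satisfies $F[\phi]+\lambda\phi\le-1$ in $D$. If not, there are a ball $B=B_\rho(x_0)\Subset D$ and $\chi\in C^2$, with $\chi(x_0)=\phi(x_0)$ and $\chi<\phi$ in $\overline B\setminus\{x_0\}$, such that $\tilde\phi=\chi\mathbf 1_B+\phi\mathbf 1_{B^c}$ satisfies $F[\tilde\phi]+\lambda\tilde\phi>-1$ at $x_0$. By continuity this holds with a fixed margin near $x_0$. For small $\delta>0$, let $V_\delta=\max\{V,\chi+\delta\}$ in $B$ and $V_\delta=V$ outside. The points where $V_\delta>V$ are close to $x_0$, and at them $V_\delta$ agrees with its minorant $\tilde\phi+\delta\mathbf 1_B$. Thus $V_\delta\in\mathcal S$. Such points exist by the definition of $V_*$, and this contradicts the maximality of $V$.

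The claim implies that $\phi>0$ in $D$, because at a zero of $\phi$ we would have $F[\phi]\ge0$. Hence $\lambda\le\lambda_1(D)$, a contradiction.
\end{proof}

\section{Proof of Theorems~\ref{teoMP} and~\ref{teoG}.}\label{SecMP}

Both theorems follow from one comparison argument. We write $\bar f(y)=\sup_{B_1(y)}f$.

\begin{prop}\label{propcomp}
Let $\eps$, $\phi$ and $\Psi$ be as in Subsection~\ref{secsup}, and let $u$ satisfy~\eqref{sub} with $f\ge0$ upper semicontinuous. Assume either that $f=0$, or that the drift is bounded and $\bar f\in L^1(w_s)$. Then there are $R$ and $C_R$, with the same dependence as $R_0$, such that
\[
u\le C_R\,\Psi\,T\bar f\quad\text{in }\R^N .
\]
\end{prop}

\begin{proof}
Constants denoted by $C$ do not depend on $R$. Since $f(x)\le\bar f(y)$ for $y\in B_1(x)$, we have $f\le C_RT\bar f$. Since $T\bar f$ is slow or zero, this improves to
\begin{equation}\label{fbar}
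\bar f\le C_R\,T\bar f .
\end{equation}
In particular $\bar f(x)=O(|x|^p)$ at infinity. By Lemma~\ref{lemaloc} and (H2),
\begin{equation}\label{growth}
u^+(x)=O(|x|^{m-1})\quad\text{as }|x|\to\infty .
\end{equation}
For $S\ge R$ consider the slow function
\[
W=T\bar f+\delta_SP_S,\qquad\delta_S=\frac1S+\int_{|y|>S}\frac{u^+(y)}{|y|^{p}}\,dy .
\]
The quotient $u^+/(\Psi W)$ is upper semicontinuous. It tends to zero at infinity, by~\eqref{growth} and $\Psi\ge\theta$. So it attains its maximum $\tau$ at some point $x_0$. We claim that $\tau\le C_R$, independently of $S$.

We may assume $\tau>0$. If $x_0\notin\Omega$, then $\tau\le f(x_0)/(\theta W(x_0))\le C_R$. If $x_0\in\Omega$, we apply Lemma~\ref{lemakey} to $v=u/\tau$. By Lemma~\ref{lemadif}, the left side of~\eqref{key} is at least $\eps\kappa\phi(x_0)-f(x_0)/\tau$. Hence
\begin{equation}\label{contact}
3\sigma W(x_0)\le f(x_0)/\tau+C\,Tv^+(x_0).
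\end{equation}
To estimate $Tv^+(x_0)$, we use $v^+\le\Psi W$ where $|y-x_0|\le S+2|x_0|$, and $v^+=u^+/\tau$ elsewhere. By~\eqref{PS} and Lemma~\ref{lematail},
\begin{align*}
Tv^+(x_0)&\le T(\Psi\,T\bar f)(x_0)+C\delta_SP_S(x_0)\,T\Psi(x_0)+C\delta_S/\tau\\
&\le CR^{-2s\eta}W(x_0)+C\delta_S/\tau .
\end{align*}
We fix $R\ge R_0$ so large that the first term contributes at most $\sigma W(x_0)$ to~\eqref{contact}. Then
\[
2\sigma\tau W(x_0)\le f(x_0)+C\delta_S\le C_RW(x_0),
\]
which proves the claim.

Thus $u\le C_R\Psi\,(T\bar f+\delta_SP_S)$. As $S\to\infty$ we have $P_S\to1$ pointwise, and $\delta_S\to0$ because $u\in L^1(w_s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teoG}]
We may assume that $\eps\le1$, and that $\bar f\in L^1(w_s)$, since otherwise the right side of~\eqref{green} is infinite. By Proposition~\ref{propcomp} and Lemma~\ref{lematail}, $Tu^+\le C_RT\bar f$. Here $r\equiv R$, so $k(x,y)$ is comparable to $w_s(x-y)$, with constants depending on $R$. Lemma~\ref{lemaloc} and~\eqref{fbar} now give $u\le C_RT\bar f$, which is~\eqref{green}.
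\end{proof}

\begin{proof}[Proof of Theorem~\ref{teoMP}]
We proceed in three steps.

\medskip
\noindent\textsl{1.- Statements (i) and (iii):} If $\lambda<\lambda_1(\Omega)$, the operator $F+\lambda$ has a function admissible for some $\eps\in(0,1]$. Proposition~\ref{propcomp} with $f=0$ gives (i). A solution of~\eqref{EP} is admissible for $\lambda$, so $\lambda\le\lambda_1(\Omega)$, and (i) excludes the strict inequality. This proves (iii).

\medskip
\noindent\textsl{2.- The equality $\lambda_1=\lambda_1''$ and statement (ii):} Let $D_n\Subset\Omega$ be nonempty open sets increasing to $\Omega$. The numbers $\lambda_1(D_n)$ decrease to some $\lambda_*$, and by definition
\[
\lambda_1''(\Omega)\le\lambda_1(\Omega)\le\lambda_* .
\]
Let $\lambda<\lambda_*$. We apply Proposition~\ref{propsup} to $F+\lambda$ in $D_n$, with $\eps$ independent of $n$. We obtain $\psi_n$ with $F[\psi_n]+\lambda\psi_n\le0$ in $D_n$, $\theta\le\psi_n\le Ar^p$ and $T\psi_n\le1$, where the constants do not depend on $n$. By stability, $\liminf_*\psi_n\ge\theta$ is admissible for $\lambda$ in $\Omega$. Hence $\lambda_*\le\lambda_1''(\Omega)$, and the three numbers above are equal. In particular, if $\lambda>\lambda_1(\Omega)$ then $\lambda>\lambda_1(D_n)$ for some $n$, and (ii) follows from Lemma~\ref{lemaperron}.

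\medskip
\noindent\textsl{3.- The equality $\lambda_1=\lambda_1'$:} By (i), $\lambda_1'(\Omega)\ge\lambda_1(\Omega)$. Let $\lambda>\lambda_1(\Omega)$ and let $u$ be given by (ii). By Lemma~\ref{lemaloc}, $u>0$ on a set of positive measure. It remains to modify $u$ so that it is positive in all of $\Omega$.

Take $0\le\zeta_n\in C_c^\infty(\Omega)$ whose positivity sets cover $\Omega$. If the numbers $a_n>0$ are small enough, the series $\zeta=\sum a_n\zeta_n$ converges uniformly with two derivatives, and
\[
|L_{ij}\zeta+b_{ij}\cdot D\zeta+(c_{ij}+\lambda)\zeta|\le w_s\quad\text{in }\R^N,\text{ for all }i,j .
\]
For $t>0$ let $\tilde u=\max\{u,t\zeta\}=t\zeta+(u-t\zeta)^+$, and suppose that $\tilde u$ is touched from above at $x$. If $\tilde u(x)=u(x)$, then $F[\tilde u](x)\ge F[u](x)\ge-\lambda\tilde u(x)$. Otherwise $\tilde u=t\zeta$ near $x$, and
\[
F[\tilde u](x)+\lambda\tilde u(x)\ge\big(\gamma\|(u-t\zeta)^+\|_{L^1(w_s)}-t\big)w_s(x),
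\]
which is positive for small $t$. The function $\tilde u$ is bounded, positive in $\Omega$ and zero outside. Therefore $\lambda_1'(\Omega)\le\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corP}]
(i) The parabolic problem satisfies the comparison principle for bounded functions. Indeed, doubling also the time variable in Lemma~\ref{lemadif} shows that the difference $\omega$ of a subsolution and a supersolution satisfies $\omega_t\le G[\omega]$. For large $\Lambda$ and all $\delta>0$, the function $\delta e^{\Lambda t}(1+|x|^2)^{s/2}$ is a strict classical supersolution of this equation, and it tends to infinity with $|x|$.

If $\lambda<\lambda_1(\Omega)$, Proposition~\ref{propsup} for $F+\lambda$ provides a supersolution $e^{-\lambda t}\psi$ with $\theta\le\psi\le C$. Hence $u\le Ce^{-\lambda t}\|u(\cdot,0)\|_\infty$.

Now let $\lambda>\lambda_1(\Omega)$ and $x\in\Omega$. Step 3 above, with a single function $\zeta\in C_c^\infty(\Omega)$, gives a bounded subsolution $\tilde u\ge0$ of $F+\lambda$ with compact support in $\Omega$ and $\tilde u(x)>0$. For small $t_0>0$ we have $u(\cdot,t_0)\not\equiv0$. Then $u(\cdot,t_0)>0$ in $\Omega$, because testing with the zero function at a zero of $u$ would give $0\ge F[u]>0$. By comparison, $u(\cdot,t)\ge ce^{-\lambda t}\tilde u$ for $t\ge t_0$ and some $c>0$. The two bounds prove (i).

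(ii) Let $\lambda=\lambda_1(\Omega)+\eps/2$, and let $u$ be given by Theorem~\ref{teoMP}(ii), with $\max u=u(z)=1$. Suppose that $\lambda_1(\Omega\cap B_\ell(z))>\lambda+\eps/2$. Theorem~\ref{teoG} for $F+\lambda$ in $\Omega\cap B_\ell(z)$, with $f=\mathbf 1_{B_\ell(z)^c}$, gives $1\le C\ell^{-2s}$. This is false for large $\ell$.
\end{proof}

\section{Proof of Theorem~\ref{teoE}}\label{SecE}

Step 1 proves (a), and the remaining steps prove (b).

\medskip
\noindent\textsl{1.- The paraboloid:} The set $\Omega$ contains arbitrarily large balls. By Lemma~\ref{lemalow}, a solution of~\eqref{EP} must have $\lambda\le0$. It is therefore enough to show that $F[u]\ge0$ in $\Omega$ and $u\le0$ in $\Omega^c$ imply $u\le0$.

Let $r=(R^2+|x|^2)^{1/2}$ and $\chi=r^sP_S$, where $S\ge R\ge256$. By Lemma~\ref{lemaloc}, $u$ satisfies~\eqref{growth}. If $u^+\not\equiv0$, then $u/\chi$ attains a positive maximum $\tau$ at some $x_0\in\Omega$. Put $r_0=r(x_0)$ and $E=B_{S+2|x_0|}(x_0)$. The function $\chi$ is slow, and by~\eqref{PS} it satisfies $\chi(y)\le C|y-x_0|^sP_S(x_0)$ in $E\setminus B_{r_0/2}(x_0)$. Hence
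\[
L_K[E]\chi(x_0)\le Cr_0^{-s}P_S(x_0)\quad\text{for all }K\in\mathcal K_0 .
\]
Let $\rho=8\sqrt{r_0}\le r_0/2$. We have $|x_0'|\le\sqrt{r_0}$, and every $y\in B_\rho(x_0)\cap\Omega$ satisfies $|y'|\le2\sqrt{r_0}$, so that $|y'-x_0'|\le3\rho/8$. Thus $|B_\rho(x_0)\setminus\Omega|\ge c\rho^N$. On this set $\tau\chi-u\ge c\tau\chi(x_0)$, and therefore
\[
\int_E(\tau\chi-u)(y)K(y-x_0)\,dy\ge c\tau\rho^{-2s}\chi(x_0)\ge c\tau P_S(x_0).
\]
Using~\eqref{PS} in $E^c$, we arrive at
\[
0\le F[u](x_0)\le\tau\,(CR^{-s}-c)P_S(x_0)+C\int_{|y|>S}\frac{u^+(y)}{|y|^p}\,dy .
\]
Fix $R$ with $CR^{-s}\le c/2$. Then $\tau\to0$ as $S\to\infty$. Since $u\le\tau r^sP_S$, we conclude that $u\le0$.

\medskip
\noindent\textsl{2.- A decaying subsolution:} From now on we assume the hypotheses of (b). Replacing $F$ by $F+\lambda_1(\Omega)$ and enlarging $M$, we may suppose that $\lambda_1(\Omega)=0$. Let $u_n$ be given by Theorem~\ref{teoMP}(ii) for $\lambda=1/n$, with $\max u_n=1$. By~\eqref{gap}, for large $n$ we can apply Theorem~\ref{teoG} to $F+1/n$ in $\Omega\setminus\overline B_\ell$, with $f=\mathbf 1_{\overline B_\ell}$ and a fixed $\eps$. It gives $u_n\le Cw_s$ with $C$ independent of $n$; this bound is trivial if $\Omega\setminus\overline B_\ell$ is empty. In particular the maximum points of $u_n$ remain bounded. Hence $u=\limsup^*u_n$ satisfies
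\[
0\le u\le Cw_s,\qquad\max u=1,\qquad u=0\ \text{ outside }\overline\Omega,\qquad F[u]\ge0\ \text{ in }\R^N .
\]

\medskip
\noindent\textsl{3.- The boundary condition:} Suppose that $a=u(x_0)>0$ at some $x_0\in\partial\Omega$. There are $\nu>0$ and arbitrarily small $\rho$ such that $|B_\rho(x_0)\setminus\overline\Omega|\ge\nu\rho^N$. Given $\delta>0$, choose $t\in(0,1)$ with $u<a+\delta/2$ in $\overline B_{2t}(x_0)$. For $\rho<t/2$ as above, let
\[
\chi(x)=\frac{\delta|x-x_0|^2}{\rho^2+|x-x_0|^2}.
\]
The maximum $\mu$ of $u-\chi$ over $\overline B_{2t}(x_0)$ is at least $a$. At a maximum point $x_\rho$ we thus have $\chi<\delta/2$, that is, $x_\rho\in B_\rho(x_0)$. The function $\chi+\mu-u$ is nonnegative in $B_t(x_\rho)$, and it is at least $a$ in $B_\rho(x_0)\setminus\overline\Omega$. The drift term is at most $C\delta\rho^{-2s}$, because it either vanishes or is bounded by $C\delta/\rho$ with $s\ge1/2$. Therefore
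\[
0\le F[u](x_\rho)\le(C\delta-c\nu a)\rho^{-2s}+Ct^{-2s}+M .
\]
Taking $\delta$ small and then $\rho\to0$, we reach a contradiction. So $u=0$ in $\Omega^c$.

\medskip
\noindent\textsl{4.- A function admissible for $\lambda_1$:} Let $\phi_n$ be admissible for $-1/n$. We use the length scale $r=(4+|x|^2)^{1/2}$, for which $k(x,y)\le Cw_s(y)$. We normalize $\|\phi_n\|_{L^1(w_s)}$ to a fixed small constant, so that $T\phi_n\le1$. By Lemma~\ref{lemalow}, the $\phi_n$ are uniformly bounded away from zero on compact subsets of $\Omega$. By Lemma~\ref{lematrunc} for $F-1/n$ and stability, $\liminf_*\min\{\phi_n,Ar^p\}$ is admissible for $0$.

\medskip
\noindent\textsl{5.- Existence and simplicity:} Let $\phi$ be any function admissible for $0$, and put $\omega_\tau=u-\tau\phi$ for $\tau>0$. By Lemma~\ref{lemadif}, $G[\omega_\tau]\ge0$ in $\Omega$. Suppose that $\omega_\tau$ is positive somewhere. By Steps 2 and 3 it attains its maximum at a point $x\in\Omega$, and testing with a constant gives
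\[
0\le M\omega_\tau(x)-\gamma w_s(x)\|\omega_\tau^-\|_{L^1(w_s)} .
\]
Consequently,
\begin{equation}\label{alt}
\text{either}\quad\omega_\tau\le0\quad\text{or}\quad\gamma\|\omega_\tau^-\|_{L^1(w_s)}\le M\sup_{\R^N}\frac{\omega_\tau}{w_s}.
\end{equation}
Since $\omega_\tau\le u\le Cw_s$, the second alternative fails for large $\tau$. So $\tau^*=\min\{\tau\ |\ u\le\tau\phi\}$ is finite and positive. For $\tau<\tau^*$ the second alternative holds, and
\[
\omega_\tau\le(1-\tau/\tau^*)u\le C(1-\tau/\tau^*)w_s .
\]
Letting $\tau\nearrow\tau^*$ in~\eqref{alt}, we get $\omega_{\tau^*}=0$ a.e. As $\omega_{\tau^*}$ is nonpositive and upper semicontinuous, it vanishes everywhere.

Thus $u=\tau^*\phi$. Applied to the function of Step 4, this shows that $u$ is continuous, positive in $\Omega$, and both a subsolution and a supersolution. So $\phi_1=u$ solves~\eqref{EP} and has the stated decay. Since $\phi$ was an arbitrary function admissible for $\lambda_1(\Omega)$, the last assertion of the theorem follows as well.
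\qed

\end{document}
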